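\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Thm1}{Theorem 1}
\newtheorem*{Thm2}{Theorem 2}
\newtheorem*{Cor3}{Corollary 3}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}

\newcommand{\F}{\mathbb F}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\newcommand{\V}[1]{{\rm V}(#1)}
\newcommand{\SL}[1]{{\rm SL}_2(#1)}
\newcommand{\PSL}[1]{{\rm PSL}_2(#1)}
\newcommand{\Sz}[1]{{\rm Sz}(#1)}
\newcommand{\Ree}[1]{{}^2G_2(#1)}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Missing edges in degree graphs]{Missing edges and separating sets in the character degree graph of non-solvable groups}
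\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta(G)$ be the character degree graph of a finite group $G$. The non-solvable groups for which $\Delta(G)$ has a cut-vertex were classified by Dolfi, Pacifici, Sanus and Sotomayor. We give a classification that needs no assumption on connectivity. Suppose only that some prime dividing the order of a non-abelian composition factor $S$ of $G$ is not adjacent to all other vertices. We prove that $S$ then comes from a normal subgroup of $G$ which is quasisimple, or an extension of the natural module of $\SL q$ by $\SL q$, or one of five further groups, and we list all missing edges at the primes dividing $|S|$. This determines the groups whose graph has connectivity degree $k$, for every $k$ smaller than the number of these primes. In particular, it classifies the non-solvable groups whose graph can be disconnected by deleting two vertices.
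\end{abstract}

\maketitle

\section{Introduction}

The \emph{character degree graph} $\Delta(G)$ of a finite group $G$ records which primes occur together in the degrees of the irreducible complex characters of $G$. Its vertex set $\V G$ consists of the primes dividing at least one degree, and two vertices $r$, $s$ are joined when $rs$ divides a degree. This graph tends to have many edges, and a shortage of edges restricts the structure of $G$.

For non-solvable groups this has been made precise under several hypotheses. Lewis and White \cite{LW} described the groups whose graph is disconnected, and \cite{DKP,ACDPS} treat those for which the complement of the graph contains a triangle or an odd cycle. Closest to the present paper is the series \cite{I,II,III} by Dolfi, Pacifici and Sanus (the first part with Sotomayor), which classifies the non-solvable groups whose graph has a cut-vertex. Its last part settles the groups with a composition factor $\SL{2^a}$. We show that a classification is possible, for every non-abelian composition factor $S$, as soon as a single edge is missing at a prime divisor of $|S|$.

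Some terminology is needed. A vertex is \emph{complete} if it is adjacent to all other vertices. A set of vertices is \emph{separating} if deleting it leaves a disconnected graph, and the least size of such a set is the \emph{connectivity degree} of a non-complete graph. We write $\pi(n)$ for the set of prime divisors of $n$, and $\pi(G)=\pi(|G|)$. Throughout, $q$ is a power of the prime $t$. The \emph{natural module} of $\SL q$ is $\F_q^2$, viewed over $\F_t$. If $q=q_0^2$, the \emph{orthogonal module} is the $4$-dimensional module over $\F_{q_0}$ given by $\PSL q\cong\Omega_4^-(q_0)$.

\begin{Thm1}
Let $S$ be a non-abelian composition factor of the finite group $G$, and assume that some $r\in\pi(S)$ is not a complete vertex of $\Delta(G)$. Then $S$ is the only non-abelian composition factor of $G$, counting multiplicities, whose order is divisible by $r$. Moreover, $S$ is a factor group of a normal subgroup $K$ of $G$ of one of the following types.
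\begin{enumerate}[\upshape(a)]
\item $K$ is quasisimple.
\item $K$ has a normal subgroup $L$ such that $K/L\cong\SL q$, $q\geq4$, and $L$ is the natural module for $K/L$.
\item $K$ is one of the five split extensions
\[2^4{:}A_5,\quad 3^4{:}\SL5,\quad 3^5{:}\PSL{11},\quad 3^5{:}\SL{11},\quad 3^6{:}\SL{13},\]
where the abelian normal subgroup $L$ is an irreducible module, and it is the orthogonal module in the first case and a faithful module in the second.
\end{enumerate}
\end{Thm1}

The second theorem is a converse, and it gives the graph. Let $G$ have a normal subgroup $K$ of type (a), (b) or (c), let $N$ be the unique maximal normal subgroup of $K$, and let $S=K/N$. We set
\[C/N=\cent{G/N}{K/N},\qquad \pi=\pi(G/C),\qquad d=|G:KC|,\qquad \sigma=\V{G/K}.\]
Thus $G/C$ is almost simple, and $d$ is the index of its socle.

\begin{Thm2}
With this notation, the following hold.
\begin{enumerate}[\upshape(a)]
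\item $\V G=\pi\cup\sigma$, and every vertex outside $\pi$ is adjacent to every vertex in $\pi$. Two vertices outside $\pi$ are adjacent in $\Delta(G)$ if and only if they are adjacent in $\Delta(\cent GK)$.
\item Two primes in $\pi$ are non-adjacent in $\Delta(G)$ if and only if neither lies in $\sigma$ and they form a pair listed for $K$ in Table~\ref{main}.
\end{enumerate}
\end{Thm2}

In the table, $u$ and $w$ range over $\pi$, and ${\rm SL}_3^\e$ means ${\rm SL}_3$ for $\e=1$ and ${\rm SU}_3$ for $\e=-1$. When $S\cong A_5$, we take $q=5$ if $K$ maps onto $\SL5$, or if $K\cong A_5$ and $d=2$; otherwise we take $q=4$.

\begin{table}[ht]
\caption{The missing edges.}\label{main}
\small
\begin{tabular}{rlll}
\hline
&$K$&pairs&conditions\\
\hline
1&$\PSL q$, $\SL q$, type (b)&$\{t,u\}$&$t\nmid d$\\
2&$\PSL q$, $\SL q$&$\{u,w\}$&$u\mid q-1$, $w\mid q+1$, $(uw,2d)=1$\\
3&$2^4{:}A_5$ of type (c)&$\{2,3\}$&$d=1$\\
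4&$3^4{:}\SL5$, $3^5{:}{\rm(P)SL}_2(11)$&$\{3,5\}$&\\
5&$3^6{:}\SL{13}$&$\{3,7\}$, $\{3,13\}$&\\
6&${\rm PSL}_3^\e(q)$, ${\rm SL}_3^\e(q)$&$\{t,u\}$&$u\geq5$, $u\mid q-\e$, $(tu,d)=1$\\
7&${\rm PSL}_3(4)$&$\{2,3\}$, $\{2,7\}$&$d$ odd\\
8&$\Sz q$&$\{2,u\}$&$u\nmid q-1$\\
9&$\Ree q$&$\{3,u\}$&$u\nmid|S|$, $3\nmid d$\\
10&$A_8$&$\{2,3\}$&$d=1$\\
11&${\rm M}_{11}$&$\{2,3\}$, $\{3,11\}$&\\
12&${\rm M}_{23}$&$\{7,23\}$&\\
13&${\rm J}_1$&$\{2,11\}$, $\{u,w\}$&$u\in\{3,5\}$, $w\in\{7,11,19\}$\\
\hline
\end{tabular}
\end{table}

Let $S$ be a non-abelian composition factor of $G$, and let $X$ be a set of vertices that does not contain $\pi(S)$. By the two theorems, $X$ is separating if and only if $G$ has a normal subgroup $K$ as above and $\V G-X$ splits into two non-empty subsets of $\pi-\sigma$ such that every pair meeting both subsets is in Table~\ref{main}. Since $|\pi(S)|\geq3$, this classifies the non-solvable groups with connectivity degree $2$. For the groups of \cite[Theorem~1]{III}, the outcome is as follows.

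\begin{Cor3}
Let $G$ have a composition factor $S\cong\SL{2^a}$ with $a\geq3$, and let $0\leq k<|\pi(S)|$. Then $\Delta(G)$ is non-complete of connectivity degree $k$ if and only if $G$ has a normal subgroup $K$ of type {\rm(a)} or {\rm(b)} with $K/N\cong S$ and, setting $\tau=\sigma\cup\pi(d)$, one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $2\notin\tau$, $|\sigma|=k$ and $\pi\not\subseteq\sigma\cup\{2\}$.
\item $2\in\tau$, $|\tau|=k$, $K\cong S$, and $\tau$ contains neither $\pi(2^a-1)$ nor $\pi(2^a+1)$.
\end{enumerate}
\end{Cor3}

The case $k=1$ is the classification in \cite[Theorem~1]{III}, and it shows that the condition on Sylow $2$-subgroups in part (b) of that theorem is automatic. The two groups $3^5{:}{\rm(P)SL}_2(11)$ do not occur in \cite{I,II,III}, as their graphs have connectivity degree $2$. The underlying module is one of the $3$-exceptional modules of \cite{GLPST}.

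The restriction on $X$ is necessary. Let $Y$ be \emph{any} $\pi(S)$-group with composition factor $S$, let $P$ be a nilpotent group with $\pi(P)=\V P=\pi(S)$, and let $B$ be a $\pi(S)'$-group with disconnected graph. Then $\pi(S)$ is a separating set for $Y\times P\times B$. We also make no attempt to describe missing edges that involve no prime of a non-abelian composition factor, beyond Theorem~2(a).

Our proofs depend on the classification of finite simple groups. From \cite{I,II,III} we use two orbit results for $\SL q$ and the structure theorem for $S\cong A_5$; they are stated where they are needed. All groups below are finite.

\section{Preliminaries}

We follow \cite{Is} for character theory, and use Clifford theory, Gallagher's theorem and the It\^o--Michler theorem without comment. Recall that $\Delta(H)$ is a subgraph of $\Delta(G)$ if $H$ is a factor group or a subnormal subgroup of $G$. Subgroups and Brauer characters of $\SL q$ are taken from \cite[II.8.27]{Hu} and \cite{Bo}, maximal subgroups of other groups of small rank from \cite{BHR}, and data on individual groups from \cite{Atlas,JLPW}. For an abelian group $L$, we write $\widehat L$ for $\irr L$ regarded as a module. The stabilizer of $v$ in $H$ is denoted by $H_v$.

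\begin{lemma}\label{known}
Let $M$ be a non-abelian minimal normal subgroup of $G$, and let $C=\cent GM$.
\begin{enumerate}[\upshape(a)]
\item If $M$ is not simple, then $\Delta(G/C)$ is complete.
\item Each prime in $\V C$ is adjacent in $\Delta(G)$ to all other primes in $\pi(G/C)$.
\item If $M$ is simple, $r$ and $s$ are non-adjacent vertices of $\Delta(G/C)$, and $s\nmid|M|$, then $M$ is of Lie type in characteristic $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (c) are in \cite[Propositions~2.5 and~2.6]{ACDPS}. The latter proposition also gives, for $u\in\pi(G/C)$, some $\theta\in\irr M$ such that $u$ divides the degree of every character of $G$ over $\theta$. For (b), take a character over $\theta\times\psi$ with $\psi\in\irr C$.
\end{proof}

\begin{lemma}\label{basic}
Let $r\neq s$ be primes such that $rs$ divides no character degree of $G$. Let $L\nor G$, $\lambda\in\irr L$ and $I=I_G(\lambda)$, and assume that $r$ divides $\lambda(1)|G:I|$. Then $I/L$ contains a Sylow $s$-subgroup of $G/L$, and this subgroup is abelian. It is normal in $I/L$ if $\lambda$ extends to $I$.
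\end{lemma}
\begin{proof}
All characters of $G$ over $\lambda$ have degree prime to $s$. By \cite[Theorem~A]{NT}, this forces the Sylow $s$-subgroups of $G/L$ to be abelian. The rest follows from the Clifford correspondence and the theorems of Gallagher and It\^o--Michler.
\end{proof}

\begin{rem}\label{ext}
Let $L$ be a normal $p$-subgroup of $G$ and $\lambda\in\irr L$. Then $\lambda$ extends to $I=I_G(\lambda)$ if it extends to a Sylow $p$-subgroup of $I$, or if the Schur multiplier of $I/L$ has order prime to $p$. In particular, it extends if $I/L$ has cyclic or generalized quaternion Sylow $p$-subgroups.

Suppose that $L$ is an elementary abelian $2$-group, $y\in I$ and $y^2\in L$. Then $y^2\in\cent Ly$ and $[L,y]\leq\ker\lambda$. Hence $y^2\in\ker\lambda$ whenever $\cent Ly=[L,y]$.
\end{rem}

The next counting argument is standard; see \cite[Section~2]{GLPST}.

\begin{lemma}\label{count}
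Let $\Gamma$ act on an abelian group $V\neq0$, and let $H\leq\Gamma$ with $\cent VH=0$. Suppose that $V=\bigcup_{i=1}^m\cent V{P_i}$, where each $P_i\leq \Gamma$ has $\alpha$ conjugates that generate a subgroup containing $H$. Then $|V|<m^\alpha$. If $\alpha=2$ and $V$ is an $n$-dimensional $F\Gamma$-module, then $|F|^{\lceil n/2\rceil}<m$.
\end{lemma}
\begin{proof}
Every $\cent V{P_i}$ has index at least $|V|^{1/\alpha}$, and one of them has index less than $m$.
\end{proof}

For a Sylow $t$-subgroup of $\SL q$ we can take $\alpha=2$. By \cite[Section~3]{GS}, we can take $\alpha=2$ for an automorphism of $\PSL q$ of odd prime order (except order $3$ when $q=9$), and $\alpha=3$ for an element of odd prime order in ${\rm PSL}_3^\e(q)$. We also use the following lower bounds from \cite{LS} for the dimension of a non-trivial irreducible module in characteristic other than $t$: $(q-1)/(2,q-1)$ for $\SL q$ with $q\geq7$, $q^2-1$ for ${\rm SL}_3(q)$ with $q\geq8$, and $q(q-1)$ for ${\rm SU}_3(q)$ and $\Ree q$.

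\begin{lemma}\label{semi}
Let $H\nor H\langle x\rangle$ act on a finite vector space $V$ over $F$. Assume that $H$ acts linearly, and that $x$ acts semilinearly through an automorphism of $F$ of prime order $s\geq5$. Then $|\cent Vx|\leq|V|^{1/s}$. If $f$ is an $H$-invariant homogeneous polynomial function of degree $m\leq4$, $m>0$, and $f(v)\neq0$, then some multiple of $v$ is fixed by no conjugate of $x$.
\end{lemma}
\begin{proof}
The first claim is Galois descent. For the second, we may assume that $x$ fixes $v$. If $\mu v\ne0$ is fixed by a conjugate of $x$, then it lies in the same $H$-orbit as $(\mu v)^x=\mu^xv$, so $(\mu^x/\mu)^m=1$. But $\mu^x/\mu$ takes $(|F|-1)/(|F|^{1/s}-1)>4$ values.
\end{proof}

The hypothesis of the next lemma is the condition $\mathcal N_r$ of \cite{C}.

\begin{lemma}\label{Nr}
Let $H$ act faithfully on an elementary abelian $p$-group $V\neq0$. Assume that, for all $v\neq0$, the group $H_v$ contains a Sylow $r$-subgroup of $H$ as a normal subgroup. If $H$ has a non-abelian composition factor $S$ with $r\in\pi(S)$, then $p$ and all prime divisors of $|{\bf F}(H)|$ lie in $\pi(S)$.
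\end{lemma}
\begin{proof}
The subspaces $\cent VR$, for $R\in{\rm Syl}_r(H)$, form a non-trivial partition of $V$ on which $H$ is transitive. If they have order $2$, then $H$ is transitive on $V-\{0\}$. Otherwise their cosets are the lines of a linear space on which $V\rtimes H$ is flag-transitive. We apply Hering's theorem \cite[Appendix~1]{Li1} and the classification of flag-transitive linear spaces of affine type \cite{BDDKLS,Li2}. As $H$ is non-solvable, they show that $H$ is irreducible, that $S$ is its only non-abelian composition factor, and that one of the following holds.
\begin{enumerate}[\upshape(1)]
\item $V$ is the standard $\F_q$-module of a quasisimple normal subgroup ${\rm SL}_n(q)$, ${\rm Sp}_n(q)'$, $G_2(q)'$ ($q$ even) or $\Sz q$.
\item $(|V|,S)$ is $(2^4,A_7)$, $(3^4,A_5)$ or $(3^6,\PSL{13})$.
\item $|V|=p^2$ with $p\in\{11,19,29,59\}$, and $\SL5\nor H$.
\end{enumerate}
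In case (3) the group $\SL5$ acts fixed-point freely, against the hypothesis. In case (1), ${\bf F}(H)$ consists of scalars, and $\pi(q(q-1))\subseteq\pi(S)$. In case (2), the prime divisors of $|{\bf F}(H)|$ divide $|V|-1$, and the claim is clear.
\end{proof}

\begin{lemma}\label{Lie}
Let $S$ be a simple group of Lie type in characteristic $t$, other than $\PSL q$, $\Sz q$ and $\Ree q$. If $x$ is an automorphism of $S$ of prime order $s\nmid|S|$, then $x$ moves some irreducible character of degree divisible by $t$.
\end{lemma}
\begin{proof}
Write $S={\bf G}^F/\zent{{\bf G}^F}$ with $\bf G$ simply connected, and let $q=t^a$ be the field parameter of $S$. Then $s\geq5$ and $q=q_1^s$, and we may assume that $x$ is induced by a Steinberg endomorphism $F_0$ with $F_0^s=F$. Let $G^*\geq G_0^*$ be the groups dual to ${\bf G}^F$ and ${\bf G}^{F_0}$.

The group $G^*$ has a Levi subgroup, not a torus, whose centre has order divisible by $q-1$, or by $q+1$ if $S={\rm PSU}_3(q)$. Choose $y$ in this centre whose order $\ell$ is a primitive prime divisor of $t^a-1$, respectively of $t^{2a}-1$. The order of $q_1$ modulo $\ell$ is a multiple of $s$. On the other hand, $|G_0^*|_{t'}$ is a product of cyclotomic values $\Phi_m(q_1)$ with $\pi(m)\subseteq\pi(S)$. So $\ell\nmid|G_0^*|$, and by Glauberman's lemma the class of $y$ is not stable under the automorphism dual to $x$. Hence $x$ fixes no character in the Lusztig series of $y$ \cite[Proposition~7.2]{Ta}.

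The index $|G^*:[G^*,G^*]|$ is less than $s$, so $y\in[G^*,G^*]$, and the characters in this series are characters of $S$ \cite[Lemma~4.4]{NT}. One of them has a degree with $t$-part $|\cent{G^*}y|_t>1$.
\end{proof}

\section{The structure of the subgroup $K$}

In Section~4, Theorem~1 will be reduced to the following situation.

\begin{hyp}\label{hyp}
The group $G$ has a normal subgroup $K$ with a unique maximal normal subgroup $N$, and $S=K/N$ is non-abelian. There are distinct primes $r\in\pi(S)$ and $s$ such that $rs$ divides no character degree of $G$, and one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $s\in\pi(S)$ and $G=K$.
\item $s\notin\pi(S)$, $S$ is of Lie type in characteristic $r$, and $G=K\langle x\rangle$, where $x$ is an $s$-element inducing on $S$ a field automorphism of order $s$.
\end{enumerate}
\end{hyp}

\begin{theorem}\label{K}
Under Hypothesis~\ref{hyp}, $K$ is of type {\rm(a)}, {\rm(b)} or {\rm(c)}.
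\end{theorem}

We assume Hypothesis~\ref{hyp} for the rest of the section, and set $L=[N,K]$. Then $K/L$ is quasisimple and $L=[L,K]$. In case (ii), $x$ fixes every irreducible character of $K$ of degree divisible by $r$. We first treat the case of an abelian minimal normal subgroup $L$, separately for $S\cong\PSL q$ and for the other simple groups, and then argue by induction.

\begin{lemma}\label{pairs}
In case {\rm(i)}, $\{r,s\}$ is one of the pairs that Table~\ref{main} gives for the simple group $S$ itself. In case {\rm(ii)}, $S$ is $\PSL q$, $\Sz q$ or $\Ree q$. In both cases $K/L$ is simple, or $\SL q$, or ${\rm SL}_3^\e(q)$ but not ${\rm SL}_3(4)$.
\end{lemma}
\begin{proof}
The first claim is White's description of the graphs of simple groups \cite{W}, and the second is Lemma~\ref{Lie}. Any other cover of $S$ maps onto $3.A_6$, $2.A_8$, $2.{\rm PSL}_3(4)$, ${\rm SL}_3(4)$ or $2.\Sz8$. These groups have faithful characters of degrees $6$ and $15$; $24$; $28$ and $36$; $84$; $40$ and $104$, respectively. This excludes them in case (i). In case (ii) only $\Sz8$ arises, and $x$ permutes its three double covers, so it moves a character of degree $40$.
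\end{proof}

\begin{rem}\label{five}
For the groups of type (c), the module is projective (first group), or lies outside the principal block. So its first and second cohomology groups vanish; in particular, all extensions split. We record the degrees.

The group $2^4{:}A_5$ has degrees $1,3,4,5,10,15,20$. In $3^4{:}\SL5$ and $3^6{:}\SL{13}$, non-zero vectors have stabilizers of order $3$, so the characters non-trivial on $L$ have degrees $40$ and $728$, respectively.

The two irreducible modules of order $3^5$ for $\PSL{11}$ are interchanged by an automorphism. One is the quotient of the permutation module $\F_3^{11}$ by the ternary Golay code. As this code is perfect, each coset has a unique representative of weight at most $2$. So the stabilizers of the non-zero vectors are $A_5$, $D_{12}$ and $S_3$, of indices $11$, $55$ and $110$. Hence $3^5{:}\PSL{11}$ has degrees
\[1,\ 5,\ 10,\ 11,\ 12,\ 33,\ 44,\ 55,\ 110,\ 220,\]
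and $3^5{:}\SL{11}$ has the further degrees $6,22,66$. In all five groups, the missing edges are those of rows 3--5 of Table~\ref{main}.
\end{rem}

Until the end of Proposition~\ref{PSL2}, let $S=\PSL q$ with $q=t^a\geq7$, and let $H=\SL q$. Up to interchanging $r$ and $s$, there are three possibilities:
\begin{enumerate}[\upshape(I)]
\item $r=t$ and $s\mid q^2-1$;
\item $r$ and $s$ are odd, $r\mid q-1$ and $s\mid q+1$;
\item case (ii) holds, so $r=t$, $s\geq5$ and $q=q_1^s\geq32$.
\end{enumerate}
Let $\Gamma=H$ in cases (I) and (II), and $\Gamma=H\rtimes\langle x\rangle$ in case (III), so that $\Gamma$ maps onto $G/L$. We call an abelian group acted on by $\Gamma$ \emph{covered} if each of its elements is fixed by a Sylow $r$-subgroup or a Sylow $s$-subgroup of $\Gamma$.

By Steinberg's tensor product theorem, a non-trivial irreducible $\F_tH$-module whose endomorphism field $F$ has order $q^{1/e}$ has $F$-dimension $n_0^e$ for some $n_0\geq2$. Its order is thus $q^{n_0^e/e}\geq q^2$. Field automorphisms preserve its isomorphism type.

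\begin{lemma}\label{orbit}
Assume $s\neq2$, and let $V\neq0$ be covered, with no trivial composition factor for $H$. Then $|V|<q^4$. In case {\rm(III)}, $V$ is the natural module. In cases {\rm(I)} and {\rm(II)}, if $V$ is a $t$-group, then it is the natural or the orthogonal module.
\end{lemma}
\begin{proof}
The group $H$ has $q+1$ Sylow $t$-subgroups, and $q(q\pm1)/2$ Sylow $u$-subgroups for each odd prime $u\mid q\mp1$. So in cases (I) and (II) at most $q^2$ subgroups are involved, and Lemma~\ref{count} gives $|V|<q^4$.

In case (III) there are $|H:\SL{q_1}|<\frac43q^{3-3/s}$ Sylow $s$-subgroups, so Lemma~\ref{count} gives $|V|<q^6$. The dimension bounds in cross characteristic then force $V$ to be a $t$-group, and each composition factor for $H$ has $e\leq4$. Hence $x$ induces an automorphism of order $s$ on its field $F$. Each composition factor for $\Gamma$ is homogeneous for $H$, so Lemma~\ref{semi} yields $|\cent Vx|\leq|V|^{1/s}$. Therefore
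\[|V|\leq(q+1)|V|^{1/2}+\tfrac43q^{3-3/s}|V|^{1/s},\]
which is false if $|V|\geq q^4$.

Now let $V$ be a $t$-group of order less than $q^4$. Then $V$ is irreducible for $H$, and $(n_0,e)$ is $(2,1)$, $(3,1)$, $(2,2)$ or $(2,3)$. So $V$ is the natural module, the module for $\Omega_3(q)$, the orthogonal module, or the triality module of dimension $8$ over $\F_{q_0}$, where $q=q_0^3$. The last three carry a non-zero invariant quadratic form or Cayley's hyperdeterminant, and this polynomial vanishes on the vectors fixed by a Sylow $t$-subgroup. So Lemma~\ref{semi} excludes them in case (III).

Assume (I) or (II). The module for $\Omega_3(q)$ has orbits of sizes $(q^2-1)/2$, $q(q-1)$ and $q(q+1)$, one of which is divisible by $rs$. On the triality module, a non-trivial semisimple element of odd order has eigenvalues $\mu^{\pm1\pm q_0\pm q_0^2}$. If three of these were $1$, then, after changing all signs in one of them if necessary, two would differ in exactly one sign, giving $\mu^2=1$. So every Sylow subgroup involved fixes at most $q_0^2$ vectors. As $q^2(q_0^2-1)<q_0^8-1$, this module is not covered.
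\end{proof}

\begin{proposition}\label{PSL2}
If $S=\PSL q$ with $q\geq7$ and $L$ is an abelian minimal normal subgroup of $G$, then $K$ is of type {\rm(b)} or {\rm(c)}.
\end{proposition}
\begin{proof}
Let $L$ be a $p$-group and $V=\widehat L$. Then $V$ is covered and has no trivial composition factor for $H$. By Lemma~\ref{orbit} we may assume (I) or (II), so $G=K$. Let $F$ be the endomorphism field of $V$, and let $n=\dim_FV$.

\smallskip
{\bf(1)} \emph{The case $s=2$.} If every vector is fixed by a Sylow $t$-subgroup, then this subgroup is normal in the stabilizer of each non-zero vector. By \cite[Lemma~3.10]{I}, only the natural module has this property, and we are done.

Otherwise Lemma~\ref{basic} shows that $K/L$ has abelian Sylow $2$-subgroups. So $K/L=S$, $q\equiv\pm3\pmod8$, and $a$ is odd. Any $\lambda\in V$ fixed by no Sylow $t$-subgroup is fixed by a Sylow $2$-subgroup $E$, a four-group, and it extends to its inertia group. Indeed, if $p$ is odd, the multiplier of $S_\lambda$ is a $2$-group. If $p=2$, a character of odd degree over $\lambda$ has a linear constituent on the preimage of $E$. Hence $E\nor S_\lambda$, and distinct Sylow $2$-subgroups have no common non-zero fixed vector.

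Let $y\in S$ be an involution, $c=|\cent Vy|$, and $q\equiv\e\pmod4$ with $\e=\pm1$. Then $y$ lies in $(q-\e)/4\geq3$ four-groups and normalizes $1+\e$ Sylow $t$-subgroups. The fixed points of these subgroups in $\cent Vy$ cover $\cent Vy$. Each of these subspaces meets trivially another one of the same order, so it has order at most $\sqrt c$. It follows that
\[\sqrt c\leq(q+3\e)/4.\]

We have $|V|\leq c^2$ if $p=2$, and $|V|\leq c^3$ if $p$ is odd, by the action of a four-group. If $p\neq t$, this gives $c\geq2^{(q-1)/4}$, a contradiction unless $q=13$. For $q=13$ we have $|V|\geq2^{12}$ if $p=2$ and $n\geq7$ otherwise, so $c\geq27$, again a contradiction.

If $p=t$, the Brauer character of $V$ over $F$ takes the value $0$ or $\pm1$ at $y$, so $c\geq|F|^{\lfloor n/2\rfloor}$. Here $e$ is odd, and $n_0\geq3$ because $V$ is an $S$-module. As $c<q^2$, $V$ is the module for $\Omega_3(q)$, which has an orbit of size $q(q+1)$. This is impossible.

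\smallskip
{\bf(2)} \emph{The case $s\neq2$, $p=t$.} By Lemma~\ref{orbit}, it suffices to exclude the orthogonal module, with $q=q_0^2$. A non-singular vector $\lambda$ has stabilizer $\PSL{q_0}$ in $S$, of index $q_0(q+1)$. We get a contradiction if every odd prime $u\mid q-1$ divides the degree of some character of $I=I_K(\lambda)$ over $\lambda$. We may assume $q_0\geq4$, and the claim is clear if $\lambda$ extends to $I$. Otherwise $q_0=9$ or $q_0=4$. If $q_0=9$, then $u=5$, and $3.A_6$ has faithful characters of degree $15$. If $q_0=4$, then $\cent Ly=[L,y]$ for every involution $y\in S$. By Remark~\ref{ext}, $I/\ker\lambda$ has non-central involutions. So it is $C_2\times A_5$, and $\lambda$ does extend.

\smallskip
{\bf(3)} \emph{The case $s\neq2$, $p\neq t$.} By Lemma~\ref{count},
\begin{equation}\label{small}
|F|^{\lceil n/2\rceil}<|{\rm Syl}_r(H)|+|{\rm Syl}_s(H)|\leq q^2.
\end{equation}
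For even $q$ this fails, as $3^{q/2}>q^2$. So $q$ is odd.

Call a vector $\lambda\ne0$ \emph{good} if $H_\lambda$ contains a Sylow $r$-subgroup or a Sylow $s$-subgroup of $H$ as a normal subgroup. By \cite[Theorem~3.3]{II}, if all non-zero vectors are good, then $q=13$ and $|V|=3^6$, so $K$ is of type (c). Assume then that $\lambda\neq0$ is not good. If $\lambda$ extends to its inertia group, then Lemma~\ref{basic} shows that $H_\lambda$ contains Sylow subgroups for both $r$ and $s$. Neither is normal, so we are in case (II). The image of $H_\lambda$ in $S$ is then either $A_5$, with $\{r,s\}=\{3,5\}$, or a subfield subgroup, with $q\geq125$.

If $p$ is odd, then $\lambda$ does extend, and \eqref{small} gives $q\leq23$. The only possibility is $q=11$. Since $H_\lambda$ contains $\zent H$, $V$ is an $S$-module, and \eqref{small} gives $|V|=3^5$. So $K$ is of type (c).

Finally let $p=2$, so that $V$ is an $S$-module. Let $\Sigma$ be the sum of $|\cent VP|-1$ over all Sylow $r$-subgroups and Sylow $s$-subgroups $P$. As $\lambda$ is counted at least twice, $\Sigma\geq|V|$. The non-trivial irreducible $2$-Brauer characters of $S$ are restrictions of ordinary characters of degrees $(q-1)/2$ and $q\pm1$. The modules satisfying \eqref{small} are listed below, with the largest value of $\Sigma$ over all pairs $\{r,s\}$.
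\[\small\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccccccc}
q&7&7&9&11&11&13&13&17&23&25&31&41\\ \hline
|F|^n&2^3&2^8&2^4&4^5&2^{10}&4^6&2^{14}&2^8&2^{11}&2^{12}&2^{15}&2^{20}\\
\Sigma&28&108&0&363&1023&1365&1599&0&2047&4875&15376&64575
\end{array}\]
Only $(q,|V|)=(7,2^3)$ and $(25,2^{12})$ remain.

If $q=7$, then $\{r,s\}=\{3,7\}$, so $\lambda$ does not extend and $K/L=S={\rm GL}_3(2)$. The four-group $E={\bf O}_2(S_\lambda)$ consists of the transvections of $L$ with axis $\ker\lambda$. So its preimage has exponent $2$ modulo $\ker\lambda$, and $\lambda$ has four extensions to this preimage. The group $S_\lambda/E\cong S_3$ has an orbit of size $3$ on them. Hence $21$ divides a degree of $K$, a contradiction.

If $q=25$, then the Sylow $5$-subgroups and $13$-subgroups fix no non-zero vector. So every vector is fixed by an element of order $3$. Take $\mu\neq0$ in $V$ fixed by an element of order $5$. Then $S_\mu$ is $A_5$ or $S_5$. As $A_5$ has a character of degree $3$ and $\SL5$ has a faithful one of degree $6$, some degree of $K$ is divisible by $3\cdot5\cdot13$. This is the final contradiction.
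\end{proof}

\begin{proposition}\label{other}
If $S$ is not isomorphic to any $\PSL q$, then $L$ is not an abelian minimal normal subgroup of $G$.
\end{proposition}
\begin{proof}
Suppose that it is, let $L$ be a $p$-group, and let $V=\widehat L$. We go through the groups of Lemma~\ref{pairs}. If $S$ is of Lie type we take $r=t$, and if $\{r,s\}=\{2,3\}$ we take $r=2$. In these cases $S$ has non-abelian Sylow $r$-subgroups, so Lemma~\ref{basic} yields:
\begin{equation}\label{alls}
\text{every vector of $V$ is fixed by a Sylow $s$-subgroup of $G/L$.}
\end{equation}

\smallskip
{\bf(1)} $S={\rm PSL}_3(4)$. Some non-zero vector is fixed by a subgroup $2^3$ of an elementary abelian subgroup $2^4$. Its stabilizer lies in a subgroup $2^4{:}A_5$, whose order is divisible by neither $9$ nor $7$. This contradicts \eqref{alls}.

\smallskip
{\bf(2)} $S={\rm PSL}_3^\e(q)$ with $5\leq s\mid q-\e$. There are fewer than $q^6$ Sylow $s$-subgroups, so $|V|<q^{18}$. If $p\neq t$, this contradicts the dimension bounds unless $S={\rm PSU}_3(4)$. That group has $416$ Sylow $5$-subgroups. Each lies in four maximal subgroups, which together contain $16$ of them, so $\alpha=2$; but $416^2<3^{12}$. Thus $p=t$.

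If $\e=-1$, take a non-zero vector fixed by a Sylow $t$-subgroup. Its stabilizer lies in a Borel subgroup, which has cyclic Sylow $s$-subgroups, contrary to \eqref{alls}.

Let $\e=1$, and let $H={\rm SL}_3(q)$ act on $V$. Over the algebraic closure, $V$ is the sum of the Galois twists of a module of highest weight $(m_1,m_2)$, where $0\leq m_i<q$ and, say, $m_1\neq0$. Let $P_1$ be the maximal parabolic subgroup whose Levi factor corresponds to the first node, and let $U$ be its unipotent radical. By \cite{Sm}, the subgroup $\SL q$ of the Levi factor acts on $V_1=\cent VU$ as a sum of twists of the module of highest weight $m_1$.

Let $0\neq v\in V_1$. If $H_v\not\leq P_1$, then $H_v$ contains two conjugates of $U$. These generate ${\bf O}^{t'}(P_2)$ for a maximal parabolic subgroup $P_2$ of the other type, so $H_v\leq P_2$ and $|H_v:H_v\cap P_1|=q+1$. In any case $H_v\cap P_1$ contains a Sylow $s$-subgroup of $H$. Hence every vector of $V_1$ is fixed by a Sylow $s$-subgroup of $\SL q$. By Lemma~\ref{orbit}, $V_1$ is the orthogonal module. So $q=q_0^2$, $s\mid q_0+1$ and $m_1=t^i(1+q_0)$ for some $i$.

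If $m_2\neq0$, then it has the same form, and $|V|\geq q_0^{49}>q^{18}$. So $m_2=0$, and $V$ is the space of Hermitian forms on the standard module or on its dual. A non-degenerate form $\lambda$ has stabilizer ${\rm SU}_3(q_0)$, of index divisible by $t$. As $q_0\geq4$, the relevant multiplier has order prime to $t$, and $\lambda$ extends to its inertia group. This contradicts Lemma~\ref{basic}.

\smallskip
{\bf(3)} $S=\Sz q$ with $p$ odd. Let $D$ be cyclic of order $q-1$, and let $T_1,T_2$ be the two Sylow $2$-subgroups that it normalizes. As $T_iD$ is a Frobenius group, $D$ has non-zero fixed vectors in $[V,T_i]$. So some $\lambda\in\cent VD$ is fixed by neither $T_1$ nor $T_2$. Then $S_\lambda$ has even index and lies in $T_1D$, $T_2D$ or ${\bf N}_S(D)$. In case (i), $s\nmid|S_\lambda|$, a contradiction. In case (ii), $\lambda$ extends to its inertia group because $G/L$ has cyclic Sylow $p$-subgroups. By Lemma~\ref{basic} a conjugate of $x$ centralizes $D$, which is false.

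\smallskip
{\bf(4)} $S=\Sz q$ with $p=2$, or $S=\Ree q$. In case (i), $S=\Sz q$, and a non-zero vector fixed by a Sylow $2$-subgroup violates \eqref{alls}. Assume (ii), with $q=t^a$. Let $\ell_1$ be a primitive prime divisor of $t^a-1$, and let $\ell_2$ be one of $t^{4a}-1$ or $t^{6a}-1$, respectively. The element $x$ normalizes, but does not centralize, a Sylow $\ell_i$-subgroup of $S$. So $x$ and a suitable conjugate generate a group containing an element of order $\ell_i$. No proper subgroup of $S$ has order divisible by $\ell_1\ell_2$. Hence $\alpha=3$, and $|V|<|S|^3$.

For $\Ree q$ we get $|V|<q^{21}$. By the dimension bound and Steinberg's theorem, $p=3$ and $V$ is a sum of copies of the $7$-dimensional module over $\F_q$. This module carries an invariant quadratic form, so Lemma~\ref{semi} contradicts \eqref{alls}.

For $\Sz q$ we get $|V|<q^{15}$, so $V$ is a sum of copies of the $4$-dimensional module over $\F_q$. In one copy there is a vector $\lambda$ whose stabilizer in $S$ is the centre $Z$ of a Sylow $2$-subgroup. Also $\cent Ly=[L,y]$ for every involution $y\in S$. By Remark~\ref{ext}, the preimage of $Z$ has exponent $2$ modulo $\ker\lambda$, so $\lambda$ extends to its inertia group. By Lemma~\ref{basic} a conjugate of $x$ centralizes $Z$, which is false.

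\smallskip
For each of the four remaining groups, the list of maximal subgroups shows that $\alpha=2$ for the Sylow subgroups concerned. We apply Lemma~\ref{count} and read off the surviving modules from \cite{JLPW}.

\smallskip
{\bf(5)} $S=A_8$. Here $m=280$, so $|V|$ is $3^7$, $2^4$, $2^{14}$ or $2^6$. The first three modules have orbits of sizes $420$, $15$ and $105$, respectively, against \eqref{alls}. In the last case, identify $L$ and $V$ with the even subsets of $\{1,\dots,8\}$ modulo complementation. Let $\lambda=\{7,8\}$, whose stabilizer $S_6$ has index $28$. Let $y\in K$ lift $(1\,2)(3\,4)$. The image of $y^2$ in $\cent Ly/[L,y]$ does not depend on the lift, so it is fixed by $(5\,6\,7)$. But this $3$-cycle acts fixed-point freely on that group of order $4$. So $y^2\in[L,y]\leq\ker\lambda$, and $\lambda$ extends to the preimage of $A_6$. Thus $28\cdot9$ divides a degree of $K$, a contradiction.

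\smallskip
{\bf(6)} $S={\rm M}_{11}$. Here $m\leq55+144$, so $|V|$ is $2^{10}$ or $3^5$. The first module has an orbit of size $330$. One module of order $3^5$ has an orbit of size $132$. The other has a vector $\lambda$ with stabilizer $A_6$, of index $22$; whether or not $\lambda$ extends, some degree over $\lambda$ is divisible by $3$. So $66$ always divides a degree.

\smallskip
{\bf(7)} $S={\rm M}_{23}$. Here $m=242880+40320$, so $|V|$ is $2^{11}$ or $3^{22}$. Each of these modules has an orbit of size $1771$ or $1288$, and both numbers are divisible by $7\cdot23$.

\smallskip
{\bf(8)} $S={\rm J}_1$. Here $m\leq2926+4180$, so $|V|=2^{20}$. An element of order $3$ fixes at most $2^8$ vectors, one of order $5$, $7$ or $19$ at most $2^4$, and one of order $11$ only the zero vector. As $2926\cdot2^8+4180\cdot2^4<2^{20}$, we must have $\{r,s\}=\{2,11\}$. But an element of order $19$ fixes a non-zero vector, whose stabilizer lies in $19{:}6$ and so has index divisible by $22$.
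\end{proof}

\begin{proof}[Proof of Theorem~\ref{K}]
We use induction on $|G|$ and may assume $L\neq1$. Let $X\leq L$ be a minimal normal subgroup of $G$. Then $G/X$ satisfies Hypothesis~\ref{hyp}, so $K/X$ is of type (a), (b) or (c).

Suppose that $X$ is non-abelian. Then $\cent KX\leq N$, so $\cent GX$ centralizes $K/N$, and $G/X\cent GX$ is non-solvable. By Schreier's conjecture, $X$ is not simple. As $rs$ divides $|G/\cent GX|$, this contradicts Lemma~\ref{known}(a). So $X$ is abelian.

If $S\cong A_5$, then $G=K$ and $\V K=\{2,3,5\}$. Let $u$ be the prime in this set other than $r$ and $s$, and let $P$ be a non-abelian $u$-group. Then $\Delta(K\times P)$ is connected with cut-vertex $u$. By \cite[Theorem~3.1]{III}, the solvable residual $K$ of such a group is $\SL4$, $\SL5$, of type (b), or one of the first two groups of type (c). So we may assume $S\not\cong A_5$.

By Propositions~\ref{PSL2} and~\ref{other}, we may also assume $W=L/X\neq1$. Then $K/X$ is of type (b) or (c), and $S=\PSL q$ with $q\geq7$. Either $W$ is the natural module, or $(q,|W|)$ is $(11,3^5)$ or $(13,3^6)$. Let $W$ be a $p$-group. In the first case $q^2-1$ is a degree of $K/X$; using Remark~\ref{five} in the other two, we see that $p\in\{r,s\}$. We name the primes so that $r=p$, and derive a contradiction in each of four cases.

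\smallskip
{\bf(1)} \emph{$X$ is a $p'$-group not centralized by $L$.} We adapt an argument used for $A_5$ in \cite{III}. By the Frattini argument $X$ is complemented in $G$. Take $\lambda\neq1$ in an irreducible $W$-submodule of $\widehat X$, so that $|W:W_\lambda|=p$. By Lemma~\ref{basic}, $I_G(\lambda)/X$ has a normal subgroup $P$ that is a Sylow $s$-subgroup of $G/X$. Then $P$ centralizes $W_\lambda$. However, $|\cent WP|\leq|W|^{1/2}$, and $\cent WP=1$ if $|W|=p^2$.

\smallskip
{\bf(2)} \emph{$X$ is a $p'$-group centralized by $L$.} Then $L=X\times W$, and induction applies to $G/W$. So $X$ and $W$ are two of the listed modules, in different characteristics, and one of them is natural. Hence $t\in\{r,s\}$ and $q\in\{11,13\}$. For $q=11$ this contradicts $\{r,s\}=\{3,5\}$. For $q=13$, the stabilizers of non-zero vectors in the two modules have orders $13$ and $3$. So $K/L$ has a regular orbit on $\widehat L$, a contradiction.

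\smallskip
{\bf(3)} \emph{$L$ is an abelian $p$-group.} Suppose first that $X\not\leq\zent K$. Then $\widehat L$ is covered, has no trivial composition factor, and has order at least $q^4$. If $s\neq2$, this contradicts Lemma~\ref{orbit}. If $s=2$, then $K/L$ has quaternion Sylow $2$-subgroups. So every element of $\widehat L$ is fixed by a Sylow $t$-subgroup, and Lemma~\ref{count} gives $|L|<(q+1)^2$, a contradiction.

So $X\leq\zent K$. Fix $1\neq\nu\in\widehat X$, and let $\mathcal A$ be the set of its extensions to $L$, a coset of $\widehat W$. As $L=[L,K]$, the group $K$ has no fixed point on $\mathcal A$. So $\mathcal A$ defines a non-zero class in ${\rm H}^1(K/L,\widehat W)$. This group vanishes for odd $p$, because $W$ is not in the principal block. Hence $p=2$. Since restriction to a Sylow $2$-subgroup is injective on cohomology, no such subgroup fixes a point of $\mathcal A$.

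An element $y\in S$ of order $q\pm1$ acts fixed-point freely on $W$, so it fixes some $\lambda\in\mathcal A$. Then $S_\lambda$ is cyclic or dihedral, of index divisible by $2(q\mp1)$. This rules out case (I). In case (III), $\lambda$ extends to its inertia group, since $S_\lambda$ has cyclic Sylow $2$-subgroups. By Lemma~\ref{basic} a conjugate of $x$ centralizes $y$, which is false.

\smallskip
{\bf(4)} \emph{$L$ is a non-abelian $p$-group.} Then $X=L'\leq\zent L$. For $\nu\in\widehat X$, let $\beta_\nu(w,w')=\nu([w,w'])$. The map $\nu\mapsto\beta_\nu$ embeds $\widehat X$ in the module of alternating forms on $W$. In particular, $\zent H$ acts trivially on $X$. If $\nu\neq1$, then every $\psi\in\irr L$ over $\nu$ has degree divisible by $p$. So $\psi$, and hence $\nu$, is fixed by a Sylow $s$-subgroup of $G/L$.

Suppose that $X\leq\zent K$. Then $\beta_\nu$ is non-degenerate, so $\psi$ is unique and $K$-invariant. If it does not extend to $K$, then $q=9$, and the degrees $6$ and $15$ of $3.A_6$ give a contradiction. So $\psi$ has an extension $\chi$, and $\chi\theta$ is irreducible for all $\theta\in\irr{K/L}$. In case (i), we choose $\theta$ with $s\mid\theta(1)$ to get a contradiction. In case (ii), $x$ fixes every $\chi\theta$, hence every $\theta$, which is false.

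So $\widehat X$ has no trivial composition factor. If $W$ is not natural, there are at most $78$ Sylow $s$-subgroups, and Lemma~\ref{count} gives $|X|\leq3^6$. As $X$ is an $S$-module, $q=11$ and $|X|=3^5$. But the $66$ Sylow $5$-subgroups fix only two non-zero vectors each.

Thus $W$ is natural. Over the algebraic closure, the module of alternating forms on $W$ is the direct sum of trivial modules and the irreducible modules $W_i^*\otimes W_j^*$ with $i<j$, where the $W_i$ are the Galois twists of the standard module. So $\widehat X$ lies in the sum of the latter, and it is not the natural module. By Lemma~\ref{orbit}, we are in case (I).

Let $T$ be a Sylow $t$-subgroup of $H$ and $Z/X=\cent WT$. Choose $1\neq\nu\in\widehat X$ fixed by $T$. The $T$-fixed forms in $W_i^*\otimes W_j^*$ are products of two linear forms vanishing on $Z/X$. Hence $Z/X$ lies in the radical of $\beta_\nu$, and $Z$ is central in $L$ modulo $\ker\nu$. Let $\mathcal A$ be the set of the $q$ extensions of $\nu$ to $Z$. The group $H_\nu\leq{\bf N}_H(T)$ acts on $\mathcal A$, and each of its non-trivial $t'$-subgroups fixes exactly one point. Each $\mu\in\mathcal A$ is the only constituent of $\psi_Z$ for some $\psi\in\irr L$, so it is fixed by a Sylow $s$-subgroup of $H$. The Sylow $s$-subgroups of $H_\nu$ are conjugate under $T$. Therefore $T$ is transitive on $\mathcal A$.

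If $t$ is odd, this is impossible, as $T$ fixes the unique fixed point of $\zent H$. Let $t=2$. The map $z\mapsto\nu(z^2)$ is a character of $Z/X$ fixed by a non-trivial $s$-element, so it is trivial. Hence every $\mu\in\mathcal A$ has order $2$. Let $y\in K$ lift an involution of $T$. Then $y^2\in Z$, and $Z$ is generated by $X$ and the elements $z=[w,y]$ with $w\in L$. Since $zz^y=[w,y^2]\in\ker\nu$, we get $\mu(z^y)=\mu(z)^{-1}=\mu(z)$. So $T$ acts trivially on $\mathcal A$, the final contradiction.
\end{proof}

\section{Proof of Theorem 1}

We first locate the other end of the missing edge. The division into cases below follows \cite[Section~4]{ACDPS}.

\begin{lemma}\label{reduction}
Let $C$ be the centralizer of a non-abelian chief factor of $G$ whose order is divisible by $r$. If a vertex $s\neq r$ is not adjacent to $r$ in $\Delta(G)$, then $s$ divides $|G/C|$.
\end{lemma}
\begin{proof}
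Let $G$ be a minimal counterexample, $S$ a simple factor of the chief factor, and $P\in{\rm Syl}_s(G)$. Then $1\neq P\leq C$. Let $X\leq C$ be a minimal normal subgroup of $G$. By minimality $s\notin\V{G/X}$, so $PX/X$ is abelian and normal in $G/X$.

Suppose that $X$ is non-abelian, and let $D=\cent GX$. Then $s$ divides $|G/D|$, since otherwise $P$ is abelian and normal. If $D\not\leq C$, then $r\in\V D$, against Lemma~\ref{known}(b). If $D\leq C$, then $G/XD$ is non-solvable, so $X$ is not simple, against Lemma~\ref{known}(a). Hence $X$ is abelian.

Let $1\neq\lambda\in\widehat X$ and $I=I_G(\lambda)$. If $X$ is an $s'$-group, then $\cent XP=1$. So $s$ divides $|G:I|$, the group $X$ is complemented in $G$, and $\lambda$ extends to $I$. In this case set $Y=X$.

If $X$ is an $s$-group, then $P\nor G$ and $X=P'\leq\zent P$. In this case set $Y=P$. By \cite[Theorem~13.28]{Is}, a complement of $P$ in $I$ fixes some $\psi\in\irr P$ over $\lambda$. This character has degree divisible by $s$, has inertia group $I$, and extends to $I$ by coprimality.

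In both cases, Lemma~\ref{basic} shows that $I/Y$ contains a Sylow $r$-subgroup of $G/Y$ as a normal subgroup. In particular $\cent GX$ is $r$-solvable, and Lemma~\ref{Nr} applies to the action of $H=G/\cent GX$ on $\widehat X$. But $s$ divides $|{\bf F}(H)|$ in the first case, and $|X|$ in the second. So $s\in\pi(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Let $s\neq r$ be a vertex not adjacent to $r$, and let $C$ be the centralizer of a chief factor of $G$ involving $S$. By Lemma~\ref{reduction}, $s\in\pi(G/C)$. By Lemma~\ref{known}(a), $G/C$ is almost simple.

Let $K$ be minimal among the normal subgroups of $G$ not contained in $C$, and let $N=K\cap C$. Then $K/N\cong S$ and $C/N=\cent{G/N}{K/N}$. If a normal subgroup of $K$ supplements $N$, then so does the intersection of its $G$-conjugates, because $K/N$ is perfect. So $N$ is the unique maximal normal subgroup of $K$.

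If $s\in\pi(S)$, then $K$ satisfies Hypothesis~\ref{hyp}(i). Otherwise, $S$ is of Lie type in characteristic $r$ by Lemma~\ref{known}(c). The Steinberg character of $S$ extends to $G/C$ \cite{Sc}, so $s\notin\V{G/K}$ by Gallagher's theorem. Thus $G/K$ has a normal abelian Sylow $s$-subgroup. Choose an $s$-element $x$ inducing on $S$ an automorphism of order $s$; up to conjugacy, this is a field automorphism. Then $K\langle x\rangle$ is subnormal in $G$ and satisfies Hypothesis~\ref{hyp}(ii). In either case Theorem~\ref{K} gives the structure of $K$.

Finally, $N$ and $G/KC$ are solvable. So any further non-abelian composition factor occurs in $C/N$, and $r\notin\V{C/N}$ by Lemma~\ref{known}(b).
\end{proof}

\section{Proof of Theorem 2}

We keep the notation of Theorem~2, and set $L=[N,K]$ as before. Note that $C/N\cong KC/K$ is normal in $G/K$.

\begin{proof}[Proof of Theorem~2(a)]
The group $C$ centralizes $K/L$. If $K$ is of type (a), then $C=\cent GK$. Otherwise $C/\cent CL$ embeds in ${\rm End}_K(L)^\times$, which has order $q-1$ in type (b) and order $1$, $8$ or $2$ in type (c). Also $\cent CL/\cent GK$ embeds in the group of cocycles ${\rm Z}^1(K/L,L)$. So $|K|$ and $|G:K\cent GK|$ are $\pi$-numbers.

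The irreducible characters of $K\cent GK$ are products of characters of the two factors. This gives the assertion on pairs outside $\pi$. It also shows that a vertex $u\notin\pi$ lies in $\V{\cent GK}$. As $u\nmid|\zent K|$, we get $u\in\V{C/N}\subseteq\sigma$. By Lemma~\ref{known}(b), $u$ is adjacent to every prime in $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~2(b), necessity]
Let $r,s\in\pi$ be non-adjacent. We use two observations. First, neither prime lies in $\V{C/N}$, by Lemma~\ref{known}(b); so if one of them lies in $\sigma$, it divides $d$. Second, if $S$ is of Lie type in characteristic $t$, then $t$ is adjacent to all other primes in $\sigma$, because the Steinberg character extends to $G$.

By Lemma~\ref{known}(c) we may assume $r\in\pi(S)$. As in the proof of Theorem~1, a subnormal subgroup containing $K$ satisfies Hypothesis~\ref{hyp}. So Lemma~\ref{pairs} applies.

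Let $S=\PSL q$ with $q\geq7$. Consider the characters of degree $q\pm1$ attached to faithful characters of the cyclic maximal tori of $S$. They are fixed by no field automorphism of odd prime order, nor by one of order $2$ if $q$ is even. So each prime divisor of $d$ is adjacent to all other primes in $\pi-\{t\}$. With the two observations, it follows that $r,s\notin\sigma$ and that $\{r,s\}$ satisfies the conditions of row 1 or row 2. In type (b), the degree $q^2-1$ excludes row 2. In type (c), we have $\pi=\pi(S)$, and Remark~\ref{five} leaves only rows 4 and 5.

Let $S\cong A_5$. Both $S_5$ and $\SL5$ have a character of degree $6$, so $2$ and $3$ are adjacent if $d=2$ or $q=5$. The two observations, the second with $t=5$, give $r,s\notin\sigma$. If $K$ is of type (b) with $q=4$, then $15$ is a degree. If moreover $d=2$, then $G/L$ has non-abelian Sylow $2$-subgroups, and $2$ is adjacent to $3$ and $5$ by Lemma~\ref{basic}. Together with Remark~\ref{five}, this leaves only the pairs in rows 1--4.

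For rows 10--13 we have $d=1$, since $S_8$ has a character of degree $42$; hence $r,s\notin\sigma$.

For rows 6--9 we take $r=t$, so $s\notin\sigma$. It remains to prove that $t\nmid d$, which gives $t\notin\sigma$, and that $s\nmid d$ in row 6. For $\Sz q$ the number $d$ is odd. For ${\rm PSL}_3(4)$ and even $d$, the group $G/C$ has degrees divisible by $6$ and by $14$ \cite{Atlas}. For $\Ree q$, the character of degree $q^3+1$ attached to a faithful character of the split torus is fixed by no non-trivial field automorphism; so $3\mid d$ would make $3$ and $s$ adjacent.

In row 6, consider the character of degree $(q-\e)^2(q+\e)$ attached to a faithful character of the torus of order $(q^2+\e q+1)/(3,q-\e)$. It is fixed only by inner-diagonal automorphisms, so $t\nmid d$. The characters of $S$ of degree $q(q^2+\e q+1)$ are labelled by the non-trivial characters of a cyclic group of order $(q-\e)/(3,q-\e)$. A faithful label is moved by every field automorphism of order $s$, so $s\nmid d$.
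\end{proof}

\begin{proof}[Proof of Theorem~2(b), sufficiency]
Let $\{r,s\}$ be a pair of Table~\ref{main} with $r,s\notin\sigma$. We show that $r$ and $s$ are non-adjacent.

\smallskip
\emph{Row 1.} Let $r=t$, and let $A/K$ be the normal abelian Sylow $t$-subgroup of $G/K$. As $t\nmid d$, we have $A/L=K/L\times A_0/L$, where $A_0$ is a normal $t$-subgroup of $G$ and $A_0/L$ is abelian. We claim that, in type (b), every character of $A$ that is non-trivial on $L$ has degree $q^2-1$.

Let $1\neq\lambda\in\widehat L$, and let $T=I_K(\lambda)$, a Sylow $t$-subgroup of $K$. The group $A_0$ centralizes the minimal normal subgroup $L$, so $I_A(\lambda)=TA_0$. This group is abelian modulo $L$, so it suffices to extend $\lambda$ to it. For odd $t$, the Frattini argument applied to the central involution of $K/L$ shows that $A$ splits over $L$, and $\lambda$ extends.

Let $t=2$, and set $Z=\cent LT=[L,T]\leq\ker\lambda$. For $1\neq g\in K$ of odd order, $A_0=L\times\cent{A_0}g$, so $A_0$ is abelian. If $y\in T-L$, then $y^2\in\cent Ly=Z$, so $T/Z$ is abelian. For $b\in A_0$ we have $[b,y]\in L$ and $[b,y][b,y]^y=[b,y^2]=1$, so $[b,y]\in Z$. Thus $(TA_0)'=Z=T'$, and $\lambda$ extends. This proves the claim, and also the condition on Sylow $2$-subgroups in \cite[Theorem~1(b)]{III}.

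Hence, in types (a) and (b), a character of $G$ of degree divisible by $t$ lies over the Steinberg character of $S$. So its degree is $q\beta(1)$ for some $\beta\in\irr{G/K}$, and the neighbours of $t$ are the primes in $\sigma$.

\smallskip
\emph{Rows 3--5.} As ${\rm H}^1(K/L,L)=0$, we have $\cent CL=L\times\cent GK$. So $|G:K\cent GK|$ is a power of $2$, and it is $1$ in row 3. In all cases this index is prime to $rs$, and so is $|\zent K|$. Since $r,s\notin\sigma$, neither prime lies in $\V{\cent GK}$. By Remark~\ref{five}, $rs$ divides no degree of $K\cent GK$, hence no degree of $G$.

\smallskip
\emph{Row 2 and rows 6--13.} Let $A/K$ be the normal abelian Hall $\{r,s\}$-subgroup of $G/K$. It suffices to show that $rs$ divides no degree of $A$. As $|\zent K|$ is prime to $rs$, we have $A\cap C=\zent K\times A_0$ with $A_0\leq\zent A$. The group $A/KA_0$ is trivial, except in rows 7--9, where we take $r=t$ and it is a cyclic $s$-group. So each $\theta\in\irr K$ extends to $I_A(\theta)$, and the degrees of $A$ are the numbers $\theta(1)|A:I_A(\theta)|$.

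No degree of $K$ is divisible by $rs$. In row 6 this holds because the degrees divisible by $t$ are $q(q+\e)$, $q(q^2+\e q+1)$ and $q^3$. In rows 7--9, $K$ has at most two characters of any given degree divisible by $t$. As $s$ is odd, these characters are $A$-invariant, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~3]
A separating set $X$ of size at most $k$ omits a prime of $\pi(S)$, and this prime is not a complete vertex. So Theorem~1 provides $K$, and Theorem~2 gives $\sigma\subseteq X$. Now assume that $K$ exists, and consider the separating sets that do not contain $\pi(S)$.

If $2\notin\tau$, then $2$ is an isolated vertex once $\sigma$ is deleted. So such sets exist exactly when $\pi\not\subseteq\sigma\cup\{2\}$, and then $\sigma$ is the smallest one.

If $2\in\tau$, then only row 2 of Table~\ref{main} can give missing edges in $\pi$. So such sets exist exactly when $K\cong S$ and $\tau$ contains neither $\pi(2^a-1)$ nor $\pi(2^a+1)$, and then $\tau$ is the smallest one.

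All other separating sets have more than $k$ elements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDPS} Z. Akhlaghi, C. Casolo, S. Dolfi, E. Pacifici, L. Sanus, \emph{On the character degree graph of finite groups}, Ann. Mat. Pura Appl. 198 (2019), 1595--1614.

\bibitem{Bo} C. Bonnaf\'e, \emph{Representations of ${\rm SL}_2(\F_q)$}, Springer, London, 2011.

\bibitem{BHR} J.N. Bray, D.F. Holt, C.M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, 2013.

\bibitem{BDDKLS} F. Buekenhout, A. Delandtsheer, J. Doyen, P.B. Kleidman, M.W. Liebeck, J. Saxl, \emph{Linear spaces with flag-transitive automorphism groups}, Geom. Dedicata 36 (1990), 89--94.

\bibitem{C} C. Casolo, \emph{Some linear actions of finite groups with $q'$-orbits}, J. Group Theory 13 (2010), 503--534.

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker, R.A. Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

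\bibitem{DKP} S. Dolfi, K. Khedri, E. Pacifici, \emph{Groups whose degree graph has three independent vertices}, J. Algebra 512 (2018), 66--80.

\bibitem{I} S. Dolfi, E. Pacifici, L. Sanus, V. Sotomayor, \emph{Non-solvable groups whose character degree graph has a cut-vertex. I}, Vietnam J. Math. 51 (2023), 731--753; arXiv:2207.10119.

\bibitem{II} S. Dolfi, E. Pacifici, L. Sanus, \emph{Non-solvable groups whose character degree graph has a cut-vertex. II}, Ann. Mat. Pura Appl. 202 (2023); arXiv:2208.03519.

\bibitem{III} S. Dolfi, E. Pacifici, L. Sanus, \emph{Non-solvable groups whose character degree graph has a cut-vertex. III}, Ann. Mat. Pura Appl. 202 (2023), 2517--2540; arXiv:2209.07161.

\bibitem{GLPST} M. Giudici, M.W. Liebeck, C.E. Praeger, J. Saxl, P.H. Tiep, \emph{Arithmetic results on orbits of linear groups}, Trans. Amer. Math. Soc. 368 (2016), 2415--2467.

\bibitem{GS} R.M. Guralnick, J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra 268 (2003), 519--571.

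\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Is} I.M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{JLPW} C. Jansen, K. Lux, R. Parker, R. Wilson, \emph{An atlas of Brauer characters}, Clarendon Press, Oxford, 1995.

\bibitem{LS} V. Landazuri, G.M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974), 418--443.

\bibitem{LW} M.L. Lewis, D.L. White, \emph{Connectedness of degree graphs of nonsolvable groups}, J. Algebra 266 (2003), 51--76.

\bibitem{Li1} M.W. Liebeck, \emph{The affine permutation groups of rank three}, Proc. London Math. Soc. 54 (1987), 477--516.

\bibitem{Li2} M.W. Liebeck, \emph{The classification of finite linear spaces with flag-transitive automorphism groups of affine type}, J. Combin. Theory Ser. A 84 (1998), 196--235.

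\bibitem{NT} G. Navarro, P.H. Tiep, \emph{Characters of relative $p'$-degree over normal subgroups}, Ann. of Math. 178 (2013), 1135--1171.

\bibitem{Sc} P. Schmid, \emph{Extending the Steinberg representation}, J. Algebra 150 (1992), 254--256.

\bibitem{Sm} S.D. Smith, \emph{Irreducible modules and parabolic subgroups}, J. Algebra 75 (1982), 286--289.

\bibitem{Ta} J. Taylor, \emph{Action of automorphisms on irreducible characters of symplectic groups}, J. Algebra 505 (2018), 211--246.

\bibitem{W} D.L. White, \emph{Degree graphs of simple groups}, Rocky Mountain J. Math. 39 (2009), 1713--1739.

\end{thebibliography}

\end{document}
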